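\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dist}{\operatorname{dist}}

\title{Attracting elliptic curves without stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Taflin's theorem: an elliptic curve, smooth or singular, which is invariant under a rational map of $\mathbb P^2$ and has negative transverse Lyapunov exponent is an attractor. The proof consists in writing down an infinite measure near the curve which is contracted by the map.
\end{abstract}

\section{Introduction}

Consider a rational map $f$ of $\mathbb P^2$ of algebraic degree $d\geq2$ and an irreducible curve $\mathcal C$ of genus one, possibly singular, which avoids the indeterminacy set $I(f)$ and satisfies $f(\mathcal C)=\mathcal C$. The Haar measure of the normalization induces an ergodic measure $\mu_{\mathcal C}$ on $\mathcal C$. Its Lyapunov exponents are $\chi_1=(\log d)/2$, along the curve, and the \textit{transverse exponent} $\chi_2$. The \textit{basin} of $\mathcal C$ is the set of points $x$ such that $\dist(f^n(x),\mathcal C)\to0$. Following Bonifant, Dabija and Milnor \cite{BDM}, we call $\mathcal C$ an \textit{attractor} if it contains a dense orbit and its basin has positive Lebesgue measure. Our aim is a simpler proof of the following result.

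\begin{theorem}[Taflin \cite{Ta}]\label{th main}
If $\chi_2<0$, then $\mathcal C$ is an attractor.
\end{theorem}

This statement was expected in \cite{BDM}, and proved there for maps which preserve a pencil of lines. An argument based on the absolute continuity of Pesin's stable lamination is outlined in \cite{AKYY}. The proof in \cite{Ta} also starts from Pesin's stable manifolds. It views them as a holomorphic motion, extends this motion to the sphere, and concludes by the absolute continuity of quasi-conformal maps. We use none of these tools. We only need changes of variables, the classical estimates of Cauchy, Rouch\'e and Schwarz, and the next lemma.

\begin{lemma}\label{le key}
Let $(Y,\nu)$ be a measure space, $G\subset Y$ a measurable set with $\nu(Y\setminus G)<\infty$, and $F:G\to Y$ a measurable map. Assume there is $\kappa<1$ such that $\nu(F^{-1}(A))\leq\kappa\,\nu(A)$ for all measurable $A\subset Y$. Let $\Omega$ be the set of points whose whole orbit stays in $G$. Then $\nu(Y\setminus\Omega)<\infty$, and if $\nu(A)<\infty$, almost every orbit in $\Omega$ visits $A$ only finitely many times.
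\end{lemma}

This is a variant of Rantzer's density criterion for stability \cite{Ra}; for discrete time see Vaidya and Mehta \cite{VM} and Karabacak, Wisniewski and Leth \cite{KWL}. Our contribution is to find a suitable measure. To first order along $\mathcal C$, the map $f$ has the form $(t,w)\mapsto(at+b,\lambda(t)w)$, which preserves area in $t$ times $|w|^{-2}$ area in $w$. If $\chi_2<0$, an extra weight of the order of $|w|^{-2s}$, with $s>0$ small, turns this invariant measure into a contracted one (Section \ref{sec measure}). Small moments of the transverse derivative are a classical device, used for instance by Keller \cite{Ke} for basins of skew products. The error made in the first order approximation is negligible outside a set of finite measure (Section \ref{sec near}). This set also absorbs the difficulties caused by singular points of $\mathcal C$ and critical points of $f$.

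We now fix the notation, see \cite{BDM}. Let $\Psi:X=\mathbb C/\Gamma\to\mathcal C$ be the normalization and $dt$ the area measure of mass one on $X$, so that $\mu_{\mathcal C}=\Psi_*(dt)$. We have $f\circ\Psi=\Psi\circ T$, where $T(t)=at+b$ and $|a|^2=d$. Denote by $\Jac(f)$ the real Jacobian of $f$ for the Fubini--Study volume, and define a continuous function $q\geq0$ on $X$ by
$$q=|a|^{-2}\Jac(f)\circ\Psi.$$
The usual formula for the sum of the exponents reads $2(\chi_1+\chi_2)=\int\log\Jac(f)\,d\mu_{\mathcal C}$. So the assumption $\chi_2<0$ means that
\begin{equation}\label{eq hyp}
\int_X\log q\,dt<0,
\end{equation}
and we only use it in this form. In Sections \ref{sec measure} and \ref{sec near} we suppose $q\not\equiv0$. The case $q\equiv 0$ is easy and is treated in Section \ref{sec basin}.

\section{Contracted measures}\label{sec measure}

\textit{Proof of Lemma \ref{le key}}. Let $F^{-n}(A)$ be the set of points at which $F^n$ is defined and takes its value in $A$. By induction $\nu(F^{-n}(A))\leq\kappa^n\nu(A)$, hence
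$$\sum_{n\geq0}\nu(F^{-n}(A))\leq\frac{\nu(A)}{1-\kappa}.$$
The choice $A=Y\setminus G$ gives the first assertion. The Borel--Cantelli lemma gives the second.
\hfill $\Box$

\vspace{2ex}
For a function $u$ on $X$, let $T_*u(t)=|a|^{-2}\sum_{T(t')=t}u(t')$ be its mean value on the fiber of $t$.

\begin{lemma}\label{le moment}
Assume \eqref{eq hyp}. After replacing $f$ by an iterate, we have $\max_X T_*(q^s)<1$ for every small enough $s>0$.
\end{lemma}
\textit{Proof}. By monotone convergence, the continuous function $u=\log(q+\epsilon)$ has negative integral for some $\epsilon>0$. The fibers of $T^j$ are cosets of $a^{-j}\Gamma/\Gamma$, so the $T_*^ju$ are Riemann sums and converge uniformly to $\int u\,dt$. Put $S=\sum_{j=0}^{n-1}u\circ T^j$ and fix $n$ so large that $T_*^nS=\sum_{j=1}^nT_*^ju$ is negative on all of $X$. Passing to $f^n$ replaces $T_*$ by $T_*^n$ and $q$ by $q_n=\prod_{j=0}^{n-1}q\circ T^j\leq e^S$. As $s\to0^+$, we have uniformly on $X$
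$$T_*^n(q_n^s)\leq T_*^n(e^{sS})=1+s\,T_*^nS+O(s^2).$$
The result follows.
\hfill $\Box$

\vspace{2ex}
In an affine chart $\mathbb C^2$, write $\Psi=(\xi,\eta)$, where $\xi$ and $\eta$ are non-constant elliptic functions. We parametrize points near $\mathcal C$ by
$$\Theta(t,w)=(\xi(t),\eta(t)+w),$$
so that $\det D\Theta=\xi'(t)$. Computing $\det Df$ in this chart, set
$$\lambda=\frac{\xi'\cdot(\det Df)\circ\Psi}{a\,\xi'\circ T},\qquad h=\frac{|\xi'|^2}{(1+|\xi|^2+|\eta|^2)^3}.$$
The Fubini--Study volume has density proportional to $(1+\|x\|^2)^{-3}$, and therefore
\begin{equation}\label{eq cocycle}
|\lambda|^2\,h\circ T=q\,h.
\end{equation}
In particular, the elliptic function $\lambda$ is not identically zero. On $Y=X\times\mathbb C^*$, away from finitely many values of $t$, we define
$$L(t,w)=(T(t),\lambda(t)w),\qquad\rho(t,w)=h(t)|w|^2,\qquad d\nu_s=\rho^{-s}\,\frac{dt\,dw}{|w|^2},$$
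where $dw$ is the area measure of $\mathbb C$ and $0<s\leq1$.

\begin{lemma}\label{le linear}
For every Borel set $A\subset Y$, $\ \nu_s(L^{-1}(A))\leq\max_X T_*(q^s)\cdot\nu_s(A)$.
\end{lemma}
\textit{Proof}. By \eqref{eq cocycle}, $\rho^{-s}=q^s\,(\rho\circ L)^{-s}$. The substitution $w'=\lambda(t)w$ preserves $dw/|w|^2$, and $T$ sends the measure $q^s\,dt$ to $T_*(q^s)\,dt$. Hence $\nu_s(L^{-1}(A))=\int_AT_*(q^s)\,d\nu_s$.
\hfill $\Box$

\section{Dynamics near the curve}\label{sec near}

We show here that, in the coordinates $(t,w)$, the map $f$ is the composition of $L$ with a map close to the identity. Write $f=[P_0:P_1:P_2]$ and $f\circ\Theta=(g_1,g_2)$, that is,
$$g_i(t,w)=\frac{P_i(1,\xi(t),\eta(t)+w)}{P_0(1,\xi(t),\eta(t)+w)}.$$
Numerators and denominator are polynomials in $w$ with elliptic coefficients. The constant term of the denominator is not identically zero, because $f(\mathcal C)$ is not the line at infinity. At $w=0$, the functions $g_1$ and $g_2$ reduce to $\xi_1=\xi\circ T$ and $\eta_1=\eta\circ T$.

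Let $\varphi$ be one of the non-zero coefficients of these polynomials, or one of $h,\lambda,\xi,\eta,\xi',\xi_1',\eta_1$. Let $Z\subset X$ be the finite set of zeros and poles of all these functions, and $\delta(t)=\min(1,\dist(t,Z))$. Near $t_0\in Z$, $\varphi$ is an integer power of $t-t_0$ (of $|t-t_0|$ if $\varphi=h$) times a smooth non-vanishing function. So there are constants $C$ and $m$ such that
\begin{equation}\label{eq size}
C^{-1}\delta^m\leq|\varphi|\leq C\delta^{-m},
\end{equation}
and $|\nabla\varphi|\leq C|\varphi|/\delta$. The last inequality integrates to
\begin{equation}\label{eq dist}
\varphi(t+\zeta)=\varphi(t)\big(1+O(|\zeta|/\delta(t))\big)\qquad\mbox{for }|\zeta|\leq\delta(t)/2.
\end{equation}
We call \textit{tube} a subset of $X\times\mathbb C$ of the form $\{|w|<c\,\delta(t)^k\}$ with $c,k>0$. We write $u=O^*(w)$ if $|u|\leq C'\delta^{-k}|w|$ on some tube, for some constants $C'$ and $k$. This property is preserved when $u$ is multiplied or divided by $\varphi$ or $\delta$. It implies that $|u|$ is smaller than any given $\epsilon\delta^l$ on a thinner tube.

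\begin{lemma}\label{le lift}
There are holomorphic functions $z,y=O^*(w)$ on a tube such that the map $E(t,w)=(t+z,we^y)$ satisfies $f\circ\Theta=\Theta\circ L\circ E$ on this tube.
\end{lemma}
\textit{Proof}. We have to solve
$$\xi_1(t+z)=g_1,\qquad\eta_1(t+z)+\lambda(t+z)\,we^y=g_2.$$
The tube will be shrunk finitely many times. By \eqref{eq size}, the denominator of $g_i$ differs from its constant term by at most half the modulus of this term on some tube. So the $g_i$ are holomorphic there, and $g_1-\xi_1$ and $g_2-\eta_1$ are $O^*(w)$.

By \eqref{eq dist} applied to $\xi_1'$, there is $0<c_0<1/2$ such that
$$|\xi_1(t+\zeta)-\xi_1(t)-\xi_1'(t)\zeta|\leq\tfrac12|\xi_1'(t)\zeta|\qquad\mbox{for }|\zeta|\leq c_0\delta(t).$$
On a thinner tube, $|g_1-\xi_1|<\frac12c_0\delta|\xi_1'|$. By Rouch\'e's theorem, the first equation then has a unique root $z$ with $|z|<c_0\delta(t)$. This root is simple, hence holomorphic in $(t,w)$, and $|z|\leq2|g_1-\xi_1|/|\xi_1'|=O^*(w)$.

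Put $\phi=g_2-\eta_1(t+z)$. By \eqref{eq dist}, $\phi=O^*(w)$. Take Jacobian determinants at $w=0$ in the identity $f\circ\Theta(t,w)=\Theta(T(t+z),\phi)$. Since $z$ and $\phi$ vanish on $\{w=0\}$, we find $\partial_w\phi(t,0)=\lambda(t)$. The function $\phi/w$ is holomorphic and bounded by $C'\delta^{-k}$ on a tube, so the Schwarz lemma in the variable $w$ gives $\phi/w-\lambda(t)=O^*(w)$. Using \eqref{eq size} and \eqref{eq dist} for $\lambda$, we get
$$\frac{\phi}{w\,\lambda(t+z)}=1+O^*(w).$$
On a thinner tube, we take for $y$ the principal logarithm of this function.
\hfill $\Box$

\begin{lemma}\label{le error}
There is $M>0$, independent of $s$, with the following property. Let $G_c=\{0<|w|<c\,\delta(t)^M\}$. As $c\to0$, we have uniformly in the Borel set $A\subset Y$
$$\nu_s(G_c\cap E^{-1}(A))\leq(1+O(c))\,\nu_s(A).$$
\end{lemma}
\textit{Proof}. We use the coordinates $p=(t,\log w)$, which identify $Y$ with $\mathbb C^2/(\Gamma\times2\pi i\mathbb Z)$. Then $dt\,dw/|w|^2$ is a multiple of the Lebesgue measure, and $E(p)=p+R(p)$ with $R=(z,y)$. Choose $k$ such that $R$ is holomorphic and $\|R\|\leq C'\delta^{-k}|w|$ on a tube $\{|w|<c_1\delta^k\}$, and set $M=k+1$.

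Let $p=(t,\log w)\in G_c$. On the ball of $\mathbb C^2$ with center $p$ and radius $\delta(t)/2$, both $\delta$ and $|w|$ stay within a factor $2$ of their values at $p$. For $c$ small, $R$ is thus holomorphic on this ball and $\|R\|=O(c\,\delta(t))$ there. By Cauchy's estimates, $\|DR\|=O(c)$ on the concentric ball $B_p$ of radius $\delta(t)/4$. From these two bounds and \eqref{eq dist} for $h$, we obtain
$$\Jac(E)=1+O(c)\qquad\mbox{and}\qquad\rho\circ E=(1+O(c))\,\rho\qquad\mbox{on }G_c.$$
By the change of variables formula, it only remains to check that $E$ is injective on $G_c$. Let $p,p'\in G_c$ have the same image, with $\delta(t')\leq\delta(t)$, say. For suitable lifts to $\mathbb C^2$, we have $p'-p=R(p)-R(p')=O(c\,\delta(t))$. Hence $p'\in B_p$ for $c$ small. Then $\|p'-p\|=\|R(p)-R(p')\|\leq O(c)\|p'-p\|$, which forces $p'=p$.
\hfill $\Box$

\section{Measure of the basin}\label{sec basin}

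\textit{Proof of Theorem \ref{th main}}. Since $|a|>1$, every non-empty open subset of $X$ is mapped onto $X$ by some iterate of $T$. By Baire's theorem $T$ has a dense orbit, and so does $f_{|\mathcal C}$. We turn to the basin.

Suppose first that $q\equiv0$, and let $\Phi$ be an irreducible homogeneous equation of $\mathcal C$. At a generic point of $\mathcal C$, $Df$ has rank one and its image is tangent to $\mathcal C$. So $\Phi^2$ divides $\Phi(P_0,P_1,P_2)$, and the function $r=|\Phi|/\|\cdot\|^{\deg\Phi}$ satisfies $r\circ f=O(r^2)$ near $\mathcal C$. The basin then contains a neighbourhood of $\mathcal C$.

Suppose now that $q\not\equiv0$. Then $f$ is dominant, so the points whose orbit meets $I(f)$ form a null set. As $f$ is continuous near $\mathcal C$, replacing $f$ by an iterate does not change the basin outside this set. We can therefore assume the conclusion of Lemma \ref{le moment}. Let $M$ be given by Lemma \ref{le error}. By \eqref{eq size}, we can fix $s>0$ so small that
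$$\max_XT_*(q^s)<1\qquad\mbox{and}\qquad\int_X(h\delta^{2M})^{-s}\,dt<\infty.$$
Integration in $w$ shows that $\nu_s(Y)=\infty$, whereas for every $c>0$
\begin{equation}\label{eq finite}
\nu_s(Y\setminus G_c)=\frac{\pi}{s\,c^{2s}}\int_X(h\delta^{2M})^{-s}\,dt<\infty.
\end{equation}
By Lemmas \ref{le linear} and \ref{le error}, we can next fix $c$ so small that the map $F=L\circ E$ from $G=G_c$ to $Y$ satisfies the assumptions of Lemma \ref{le key} with $\nu=\nu_s$.

The set $\Omega$ of that lemma has infinite measure, since its complement has finite measure. By \eqref{eq finite}, for almost every $p\in\Omega$ the orbit $F^n(p)=(t_n,w_n)$ visits each of the sets $Y\setminus G_{1/j}$, $j\geq1$, finitely many times. Thus $w_n\to0$. By Lemma \ref{le lift},
$$f^n(\Theta(p))=\Theta(t_n,w_n)=\Psi(t_n)+(0,w_n).$$
The Fubini--Study distance is dominated by the Euclidean one, so $\Theta(p)$ lies in the basin. Finally, $\nu_s$ is absolutely continuous and $\Theta$ is a local biholomorphism on $G$. Hence the basin has positive Lebesgue measure.
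\hfill $\Box$

\begin{remark}
The proof shows that the points of $Y$ which $\Theta$ sends outside the basin form a set of finite $\nu_s$-measure. Consequently, if $K$ is a closed disk in $X\setminus Z$, these points fill a fraction $O(\epsilon^{2s})$ of the volume of $K\times\{|w|<\epsilon\}$. Note also that we never used that $\Psi$ is generically injective. So the argument applies as well to invariant rational curves carrying a Latt\`es map, a case pointed out at the end of \cite{Ta}.
\end{remark}

\end{document}
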